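\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\T{\mathtt{o}}
\newcommand\tree{\mathcal{T}}
\newcommand\expn[2]{\mathbf{exp}_{#1}(#2)}
\newcommand\Live{\mathrm{Live}}
\newcommand\emb{\trianglelefteq}
\newcommand\nemb{\ntrianglelefteq}
\newcommand\br{\mathtt{br}}
\newcommand\val[1]{[\![#1]\!]}
\newcommand\tr{\mathrm{tr}}
\newcommand\CC{\mathcal{C}}
\newcommand\DD{\mathcal{D}}
\newcommand\EE{\mathcal{E}}
\newcommand\pick{\mathit{pick}}
\newcommand\cut{\mathit{cut}}
\newcommand\run{\mathit{run}}

\title{Third-order Kruskal's Theorem and\\ Pumping Lemma for Order-4 Tree Languages}
\author{Claude}
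\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asada and Kobayashi derived a pumping lemma for higher-order languages from a conjectured higher-order version of Kruskal's tree theorem. They obtained it unconditionally for tree languages up to order 2. We prove their conjecture for order 3, and we show that the conjecture for one order gives the pumping lemma for the next. The pumping lemma therefore holds, with no hypothesis and no safety restriction, for tree languages up to order 4 and word languages up to order 5. An order-6 grammar shows that, for trees, at most one further order can be gained.
\end{abstract}

\section{Introduction}

This paper concerns pumping in higher-order languages, which are generated by grammars whose non-terminals take functions as arguments~\cite{Damm}. At orders 0, 1 and 2 these word languages are the regular, context-free and indexed ones, for which pumping lemmas are classical~\cite{Hayashi}. We do not assume that grammars are safe.

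Asada and Kobayashi~\cite{AK17} proposed a pumping lemma for all orders. Write \(\preceq\) for homeomorphic embedding and \(\prec\) for its strict part, and put \(\expn0x=x\) and \(\expn{n+1}x=2^{\expn nx}\). The lemma says that an infinite order-\(n\) tree language contains a chain \(\pi_0\prec\pi_1\prec\cdots\) with \(|\pi_i|\le\expn n{ci+d}\). They derived it from the conjecture that \(\preceq\), lifted to simply-typed \(\lambda\)-terms, is a well quasi-order at every type. They proved the conjecture up to order 2, which gave the lemma for order-2 trees and order-3 words. Later they reached order-3 trees for a variant that compares trees only by counting their symbols~\cite{AK18}. To our knowledge, the published results for homeomorphic embedding itself stop at order 2.

We prove the original pumping lemma for \emph{order-4 trees and order-5 words}. Each of two ingredients gains one order. The main one is a proof of the conjecture at order 3. The other is the observation that pumping at order \(n\) needs the conjecture only at order \(n-1\).

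Order 3 is the first order at which the body of a normal form contains binders. There is no bound on the number of variables in scope, so Kruskal's theorem does not apply. We use the freedom that an embedding has at a binder that it skips. If the bound variable receives a value chosen by the argument of the term, the skipped binder can repeat a choice made earlier. If the variable receives the result of a recursive call, then its value contains the values of the outer variables used by that call. We define an embedding of trees with pointers that allows these two moves, and prove a Kruskal theorem for it.

Section~\ref{sec:pre} fixes notation and states the results. Section~\ref{sec:ptr} treats trees with pointers, and Section~\ref{sec:trans} translates order-3 terms into them. Section~\ref{sec:main} proves the pumping lemma. Section~\ref{sec:six} shows that it cannot be extended to order 6. Sections~\ref{sec:rel} and~\ref{sec:conc} contain related work and the conclusion.

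\section{Preliminaries}\label{sec:pre}

\subsection{\(\lambda\)-terms and Higher-order Grammars}

Our conventions are those of~\cite{AK17}. Types are \(\kappa::=\T\mid\kappa_1\to\kappa_2\). The order of \(\T\) is 0, and the order of \(\kappa_1\to\kappa_2\) is \(\max(\mathrm{order}(\kappa_1)+1,\mathrm{order}(\kappa_2))\). Terms are simply-typed \(\lambda\)-terms over ranked constants, called \emph{terminals}. The order of a term is the largest order of the type of a subterm. The normal form of a closed term \(t:\T\) is a tree, written \(\tree(t)\). The number of nodes of a tree \(\pi\) is \(|\pi|\).

An \emph{order-\(n\) grammar} has finitely many typed non-terminals of order at most \(n\), and finitely many rules \(A\,x_1\cdots x_k\to t\) with \(t\) an applicative term of type \(\T\). Its language consists of the trees obtained from the start symbol by call-by-name rewriting. In a \emph{word grammar} all terminals except an end marker are unary.

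Let \(C:\T\) and \(D:\kappa\) be closed contexts, each with one hole of type \(\kappa\), and let \(t:\kappa\) be closed. We call \((C,D,t)\) a \emph{linear triple} if, for every \(k\ge0\), a fresh variable \(x\) occurs exactly once in the call-by-name normal form of \(C[D^k[x]]\). That normal form is then
\begin{equation}\label{eq:nf}
K[x\,u_1\cdots u_r],\qquad\text{where}\quad K::=[\,]\mid a\,\pi_1\cdots\pi_i\,K\,t_1\cdots t_l
\end{equation}
and \(K,u_1,\dots,u_r\) are closed. The triple \emph{generates} the sequence \((\tree(C[D^k[t]]))_k\). It has order \(n\) if all types occurring in it, including \(\kappa\), have order at most \(n\).

\subsection{Homeomorphic Embedding}

Every node counts as an ancestor and a descendant of itself. An \emph{embedding} of a tree \(\pi\) into \(\pi'\) is a label-preserving map \(e\) on nodes that sends the subtree at the \(i\)-th child of \(v\) into the subtree at the \(i\)-th child of \(e(v)\). Such a map is injective and preserves lowest common ancestors. We write \(\pi\preceq\pi'\) if an embedding exists, and \(\pi\prec\pi'\) if in addition \(\pi\ne\pi'\). On words, \(\preceq\) is the subsequence relation.

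For closed terms \(t,t'\) of type \(\kappa=\kappa_1\to\dots\to\kappa_r\to\T\), we write \(t\preceq_\kappa t'\) if
\[
\tree(t\,s_1\cdots s_r)\preceq\tree(t'\,s_1\cdots s_r)
\]
for all closed \(s_i:\kappa_i\), over any terminals. The logical relation induced by \(\preceq\) is reflexive and transitive~\cite[Appendix~C]{AK17}, so it coincides with \(\preceq_\kappa\). In particular, application is monotone in both the function and the argument.

\subsection{Main Results}

The first theorem is the order-3 case of the conjecture in~\cite{AK17}.

\begin{theorem}[third-order Kruskal's theorem]\label{thm:kruskal}
Let \(\kappa\) have order at most 3, and let \(t_0,t_1,\dots\) be closed terms of type \(\kappa\) over a finite set of terminals. Then \(t_i\preceq_\kappa t_j\) for some \(i<j\).
\end{theorem}

\begin{theorem}[pumping lemma]\label{thm:pump}
Let \(n\le4\), and let \(L\) be an infinite tree language generated by an order-\(n\) grammar. Then there are trees \(\pi_0\prec\pi_1\prec\cdots\) in \(L\) and constants \(c,d\) such that \(|\pi_i|\le\expn n{ci+d}\) for all \(i\).
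\end{theorem}

\begin{corollary}[pumping lemma for word languages]\label{cor:word}
Let \(1\le n\le5\), and let \(L\) be an infinite word language generated by an order-\(n\) grammar. Then there are words \(w_0\prec w_1\prec\cdots\) in \(L\) and constants \(c,d\) such that \(|w_i|\le\expn{n-1}{ci+d}\) for all \(i\).
\end{corollary}

The range of Theorem~\ref{thm:pump} is within one order of the best possible.

\begin{prop}\label{prop:six}
The conclusion of Theorem~\ref{thm:pump} fails for some order-6 grammar.
\end{prop}

\section{Kruskal's Theorem for Pointer Trees}\label{sec:ptr}

Fix a number \(K\) and a finite ranked alphabet in which each symbol also has a \emph{pointer count}. The alphabet contains a symbol \(\mathtt{ret}\) whose arity and pointer count are 0.

\begin{definition}[pointer tree]
A \emph{pointer tree} is a finite tree over this alphabet with the following data. Each node has a list of \emph{pointers}, whose length is the pointer count of its symbol; a pointer is a proper ancestor of the node. Each \(\mathtt{ret}\)-leaf \emph{returns to} a \emph{port} \((x,k)\), where \(x\) is a proper ancestor of the leaf and \(1\le k\le K\).
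\end{definition}

A \emph{walk} moves in each step either from a node to a child, or from a leaf that returns to a port \((y,l)\) to the node \(y\). Let \(x\) be a proper ancestor of \(v\). The port \((x,k)\) is \emph{live} at \(v\) if some walk from \(v\) stays strictly below \(x\) and ends at a leaf that returns to \((x,k)\). We then call \(x\) a \emph{head} of \(v\). Let \(\Live(v)\) be the set of ports live at \(v\). Concatenating walks gives two facts.
\begin{enumerate}[label=(L\arabic*)]
\item If \((x,k)\) is live at \(v\), it is live at every ancestor of \(v\) strictly below \(x\).
\item If \(x\) is a head of \(v\), then \(\Live(x)\subseteq\Live(v)\).
\end{enumerate}

Given an embedding \(e\) of the underlying trees, a pair \((x,y)\) is \emph{matched} if, for some \(v\) and \(k\), the \(k\)-th pointers of \(v\) and \(e(v)\) are \(x\) and \(y\) respectively.

\begin{definition}[pointer embedding]
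We write \(S\emb T\) if there is an embedding \(e\) of \(S\) into \(T\) with the following properties.
\begin{enumerate}[label=(E\arabic*)]
\item If \((x,y)\) and \((x',y)\) are matched, then \(x=x'\).
\item If \((x,y)\) is matched, then either \(y=e(x)\), or \(y\) is a descendant of \(e(x)\) outside the image of \(e\).
\item If \(v\) returns to \((x,k)\), then \((e(x),k)\) is live at \(e(v)\).
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:ptr}
For any pointer trees \(T_0,T_1,\dots\) there are \(i<j\) with \(T_i\emb T_j\).
\end{theorem}

For the rest of this section, assume that \(T_0,T_1,\dots\) is a counterexample. We adapt the minimal bad sequence argument of Nash-Williams~\cite{NW}. Subtrees refer to nodes above them, so we must record how those nodes correspond in different trees.

\subsection{Families}

\begin{definition}[family]
A \emph{family} consists of the following.
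\begin{itemize}
\item An infinite set \(J\subseteq\mathbb N\) of indices, and a node \(v_j\) of \(T_j\) for each \(j\in J\).
\item For each \(j\in J\), a countable ordinal for each proper ancestor of \(v_j\), called its \emph{name}. Names increase strictly from the root downwards.
\item A set of \emph{links}. A link \(a\) is defined on a final segment of \(J\), and \(a(j)\) is a node of \(T_j\). Only finitely many links are defined at each index. Links are \emph{coherent}: if \(a,b\) are defined at \(i\), and \(a(j)=b(j)\) for some \(j>i\), then \(a(i)=b(i)\).
\end{itemize}
\end{definition}

A port at a node named \(\alpha\) is also written \((\alpha,k)\). This lets us compare sets of live ports in different trees.

Let \(i<j\), and let \(u\) and \(u'\) be ancestors of \(v_i\) and \(v_j\) respectively. Call the descendants of \(u,u'\) \emph{inner}, and their proper ancestors \emph{outer}. We write \(u\emb u'\) if there is an embedding \(e\) of the subtree at \(u\) into the subtree at \(u'\) that satisfies (E1), satisfies (E2) and (E3) for inner \(x\), and satisfies the following for outer \(x\).
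\begin{enumerate}[label=(E\arabic*),start=4]
\item If \((x,y)\) is matched, then one of two cases holds. Either \(y\) is inner and outside the image of \(e\); or \(y\) is outer, its name is at least that of \(x\), and \(a(i)=x\) for every link \(a\) defined at \(i\) with \(a(j)=y\).
\item If \(v\) returns to \((x,k)\), then \((x',k)\) is live at \(e(v)\) for an outer node \(x'\) with the same name as \(x\).
\end{enumerate}

A family is \emph{bad} if \(v_i\nemb v_j\) for all \(i<j\). A family \(\DD\) \emph{refines} \(\CC\) if it arises from \(\CC\) by shrinking the index set, moving the nodes \(v_j\) to descendants, naming the new proper ancestors, and adding links. If no node is moved, \(\DD\) is a \emph{thinning} of \(\CC\). Adding links can only destroy instances of \(\emb\).

\begin{lemma}\label{lem:lift}
Let \(\DD\), with nodes \(w_j\), refine \(\CC\), with nodes \(v_j\). Let \(u\) be an ancestor of \(v_i\) with \(\Live(u)\subseteq\Live(v_j)\), and let \(u'\) lie on the path from \(v_j\) to \(w_j\). If \(u\emb u'\) in \(\DD\), then \(u\emb v_j\) in \(\CC\).
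\end{lemma}
\begin{proof}
Use the same embedding. The outer nodes that become inner are outside its image, so (E4) still holds. A port \((x,k)\) as in (E5) belongs to \(\Live(u)\), and hence to \(\Live(v_j)\). So the node \(x'\) with its name is a proper ancestor of \(v_j\) and remains outer.
\end{proof}

Links serve to make embeddings of different subtrees agree on outer nodes. Call an embedding for \(v_i\emb v_j\) \emph{linked} if each matched pair \((x,y)\) with \(y\) outer equals \((a(i),a(j))\) for some link \(a\). By coherence, a linked embedding remains valid in every thinning that contains \(i\) and \(j\).

\begin{lemma}\label{lem:links}
Let \(\CC\) be a family.
\begin{enumerate}
\item For any nodes \(y_j\) of \(T_j\), some thinning of \(\CC\) has \(j\mapsto y_j\) as a link on its whole index set.
\item If no thinning of \(\CC\) is bad, then some thinning has a linked embedding for \(v_i\emb v_j\) for all \(i<j\).
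\end{enumerate}
\end{lemma}
\begin{proof}
(1) If some link \(a\) has \(a(j)=y_j\) for infinitely many \(j\), keep those indices. Otherwise choose indices one at a time, such that \(y_j\ne a(j)\) for each of the finitely many links \(a\) defined at a previously chosen index. The new link is then coherent with the old ones.

(2) Some index \(i\) has \(v_i\emb v_j\) for infinitely many \(j\), since otherwise a bad thinning exists. Fix an embedding for each such \(j\). Let \(p\) range over the pointer occurrences in the subtree at \(v_i\), and let \((x_p,y_{p,j})\) be the corresponding matched pair. Keep infinitely many \(j\) for which the set of \(p\) with \(y_{p,j}\) outer is the same. For each \(p\) in this set, add a link with value \(x_p\) at \(i\) and value \(y_{p,j}\) at \(j\). By (E1) and (E4), coherence holds for the pairs \((i,j)\). By (1), after discarding further \(j\), it holds for pairs of later indices too.

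Take \(i\) as the first index of the result, and repeat on the remaining indices \(j\), which form a thinning of \(\CC\). The links added in later rounds are undefined at the indices already chosen. So the limit is a family, and it has the required property.
\end{proof}

\subsection{Stable Families}

A family can be bad merely because a port used at \(v_i\) is not live at any later \(v_j\). We restrict the minimality argument so as to exclude this.

The \emph{stack} of \(v_j\) consists of its heads and of \(v_j\) itself, which for this purpose has the name \(\infty\). A family is \emph{strongly bad} if \(u\nemb u'\) whenever \(i<j\), \(u\) is in the stack of \(v_i\), \(u'\) is in the stack of \(v_j\), and the name of \(u\) is at most that of \(u'\).

For a port \(z=(\alpha,k)\), a \emph{\(z\)-exit} is a bad family in which \(z\) is live at no \(v_j\), and every head of every \(v_j\) has a name at most \(\alpha\).

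\begin{definition}[stable family]
A family is \emph{stable} if
\begin{enumerate}[label=(S\arabic*)]
\item it is strongly bad;
\item \(\Live(v_i)\subseteq\Live(v_j)\) for all \(i<j\); and
\item if \(z\) is live at some \(v_i\), then no refinement of the family is a \(z\)-exit.
\end{enumerate}
\end{definition}

Thinnings of stable families are stable.

\begin{lemma}\label{lem:survive}
Let \(\CC\) be stable, let \(z\) be live at one of its nodes, and let \(\DD\) be a strongly bad refinement of \(\CC\). Then \(z\) is live at all but finitely many nodes of \(\DD\).
\end{lemma}
\begin{proof}
Write \(z=(\alpha,k)\), and let \(v_j\) and \(w_j\) be the nodes of \(\CC\) and \(\DD\). Suppose that \(z\notin\Live(w_j)\) for infinitely many \(j\). By (S2) we may assume that \(z\in\Live(v_j)\) for these \(j\).

Let \(u_j\) be the member of the stack of \(w_j\) with the least name above \(\alpha\). By (L2), \(z\) is not live at \(u_j\), and all heads of \(u_j\) have names at most \(\alpha\). By (L1), \(u_j\) is not an ancestor of \(v_j\), so it is a descendant of \(v_j\). Names are well ordered, so on an infinite set of indices the names of the \(u_j\) are non-decreasing. Since \(\DD\) is strongly bad, these \(u_j\) form a bad family, with the names and links of \(\DD\). This is a \(z\)-exit refining \(\CC\), contrary to (S3).
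\end{proof}

\subsection{Proof of Theorem~\ref{thm:ptr}}

\paragraph{A minimal family.}
The roots of the \(T_j\), with no links, form a stable family \(\CC_0\). Given \(\CC_{n-1}\), consider its stable refinements that omit its first index. Let \(\CC_n\) be one whose first node has a subtree of least size, and let \(j_n\) be its first index.

Form the diagonal family \(\DD\) on \(\{j_1,j_2,\dots\}\). At \(j_n\) it has the node and names of \(\CC_n\). Its links are those of each \(\CC_n\), restricted to \(\{j_n,j_{n+1},\dots\}\). From \(j_n\) on, the links defined at \(j_n\) are restrictions of links of \(\CC_n\). Thus \(\DD\) is a family, and its part from \(j_n\) on refines \(\CC_n\). Write \(v_j\) for its nodes.

We check that \(\DD\) is strongly bad. Take \(u\) in the stack of \(v_{j_n}\) and \(u'\) in the stack of a later \(v_j\), with names in the required order. Let \(w\) be the node of \(\CC_n\) at \(j\). If \(u'\) is a proper ancestor of \(w\), it is a head of \(w\) by (L1), and \(u\nemb u'\) by (S1) for \(\CC_n\). Otherwise, note that \(\Live(u)\subseteq\Live(v_{j_n})\subseteq\Live(w)\). By Lemma~\ref{lem:lift}, \(u\emb u'\) would give \(u\emb w\), again contrary to (S1).

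By Lemma~\ref{lem:survive} for \(\CC_n\), each of the finitely many ports live at \(v_{j_n}\) is live at almost all \(v_j\). So we can thin \(\DD\) to satisfy (S2). Condition (S3) is inherited from the \(\CC_n\). Hence we may assume that \(\DD\) is stable. The choice of the \(\CC_n\) gives:
\begin{equation}\label{eq:min}
\text{no stable refinement of \(\DD\) moves all its nodes to proper descendants.}
\end{equation}
Indeed, such a refinement with first index \(j_n\) would have been preferred to \(\CC_n\).

Thin \(\DD\) so that all \(v_j\) have the same symbol, of arity \(m\), and so that for each \(k\) the name of the \(k\)-th pointer of \(v_j\) is non-decreasing in \(j\). By Lemma~\ref{lem:links}(1), we may assume that each of these pointer sequences is a link, and that \(j\mapsto v_j\) is a link. Choose a countable ordinal \(\alpha\) above all names in \(\DD\), and give every \(v_j\) the name \(\alpha\). For \(1\le r\le m\), the \(r\)-th children of the \(v_j\) now form a refinement \(\DD_r\) of \(\DD\).

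\paragraph{No thinning of \(\DD_r\) is bad.}
Suppose that \(\EE\) is a bad thinning. Thin it further, so that the same ports \((\alpha,k)\) are live at all its nodes. If one of these ports \(z\) has a \(z\)-exit refining \(\EE\), replace \(\EE\) by that exit and repeat. By (L1), each round removes a port \((\alpha,k)\) for good, so there are at most \(K\) replacements. The final \(\EE\), with nodes \(w_j\), is bad. All its heads have names at most \(\alpha\), and it satisfies (S3) for the ports \((\alpha,k)\). By (L1), any other port live at \(w_j\) is live at \(v_j\), and for such ports (S3) is inherited from \(\DD\).

The family \(\EE\) is strongly bad. To see this, note that each head of \(w_j\) lies in the stack of \(v_j\), and that the order of names is unchanged when \(\infty\) is replaced by \(\alpha\). So pairs of heads are covered by (S1) for \(\DD\). If \(u\) is a head of \(w_i\), then \(\Live(u)\subseteq\Live(v_i)\subseteq\Live(v_j)\). Thus \(u\emb w_j\) would give \(u\emb v_j\) by Lemma~\ref{lem:lift}, contrary to (S1). Finally, \(w_i\nemb w_j\) because \(\EE\) is bad.

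By Lemma~\ref{lem:survive} for \(\DD\), we can thin \(\EE\) to satisfy (S2). The result is stable, which contradicts~\eqref{eq:min}.

\paragraph{Combining the children.}
Apply Lemma~\ref{lem:links}(2) to \(\DD_1,\dots,\DD_m\) in turn, each time passing the new index set and links to all these families and to \(\DD\). Take any remaining \(i<j\). For each \(r\) we have a linked embedding between the \(r\)-th children of \(v_i\) and \(v_j\). Let \(e\) be their union, extended by \(e(v_i)=v_j\). We check that \(e\) witnesses \(v_i\emb v_j\).

Every matched pair \((x,y)\) with \(y\) an ancestor of \(v_j\) comes from a link, including the pairs given by the pointers of \(v_i\) itself. Coherence gives (E1) and the condition on links in (E4) for such \(y\). Any other \(y\) concerns only one child, so (E1) holds for it too.

Next take \(x=v_i\), which was outer for the children and is now inner. Among the ancestors of \(v_j\), only \(v_j\) has a name at least \(\alpha\). So (E4) and (E5) for the children give (E2) and (E3) for this \(x\). For other inner \(x\) these conditions are unchanged.

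If \(x\) is still outer, then \((x,v_j)\) is not matched, because of the link \(j\mapsto v_j\). Also the name of \(x\) is not \(\alpha\). Hence (E4) and (E5) carry over from the children. At \(v_i\) itself, (E4) holds because the names of pointers are non-decreasing, and (E5) holds by (S2).

Thus \(v_i\emb v_j\), although \(\DD\) is bad. \qed

\section{Term to Pointer Tree Transformation}\label{sec:trans}

We now prove Theorem~\ref{thm:kruskal}. A closed \(\eta\)-long normal form whose type has order at most 3 is \(\lambda\vec\varphi.t\), where
\[
t::=x\mid\varphi\,(\lambda\vec x_1.t_1)\cdots(\lambda\vec x_m.t_m)
\]
and all variables \(x\) have type \(\T\). We treat each terminal as one more variable \(\varphi\), to be instantiated by that terminal. An argument for \(\varphi\) has the normal form \(\lambda g_1\cdots g_m.B_\varphi\). Here \(B_\varphi\) is a finite tree over terminals and the \emph{letters} \(g_i\), and the arity of \(g_i\) is the length of \(\vec x_i\).

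We divide the tuples of arguments into finitely many classes. For each class, we translate terms to pointer trees so that \(\emb\) implies \(\preceq\) on all arguments in the class.

\subsection{Sorts of Arguments}

We first remove unused variables. Let \(U=(U_1,\dots,U_m)\), where \(U_i\) is a set of argument positions of \(g_i\). Obtain \(B_\varphi^U\) from \(B_\varphi\) by deleting, at each \(g_i\), the subtrees at positions outside \(U_i\). Let \(I(\varphi,U)\) be the set of \(i\) for which \(g_i\) occurs in \(B_\varphi^U\). There are finitely many possible functions \(I\). For a fixed \(I\), put \(x^\circ=x\) and
\[
\bigl(\varphi\,(\lambda\vec x_i.t_i)_{i\le m}\bigr)^\circ=\varphi^U\,(\lambda(x_{i,k})_{k\in U_i}.t_i^\circ)_{i\in I(\varphi,U)},
\qquad U_i=\{k\mid x_{i,k}\text{ occurs in }t_i^\circ\}.
\]
Then \(t\) with the arguments \(B_\varphi\) has the same normal form as \(t^\circ\) with the arguments \(B_\varphi^U\). So from now on we assume that each bound variable \(x\) occurs in its scope, and that each \(B_\varphi\) contains all its letters. Evaluation then discards nothing.

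Let \(B\) be a tree over terminals and letters. Its \emph{calls} are defined recursively. Every maximal subtree of \(B\) with a letter at its root is a call. If \(g_i\,B_1\cdots B_l\) is a call and \(B_k\) contains every letter of \(B\), then \(B_k\) is a \emph{recursive argument} of that call. In this case the maximal subtrees of \(B_k\) with a letter at the root are calls of \(B\) as well.

The \emph{sort} of the call \(g_i\,B_1\cdots B_l\) is \((i,\sigma_1,\dots,\sigma_l)\), where \(\sigma_k=\mathtt{rec}\) if \(B_k\) is recursive, and \(\sigma_k\) is the sort of the tree \(B_k\) otherwise. The \emph{sort} of the tree \(B\) is the set of the sorts of its calls. A non-recursive argument has fewer distinct letters than \(B\). So the definition is well founded, and there are finitely many sorts. Fix a sort \(\sigma_\varphi\) for each \(\varphi\).

\subsection{The Transformation}

Let \(\eta\) map variables to fragments of pointer trees, which may refer to nodes already created. We define \(\tr(t,\eta)\) as follows. For a variable, \(\tr(x,\eta)\) is a fresh copy of \(\eta(x)\). For \(t=\varphi\,(\lambda\vec x_1.t_1)\cdots(\lambda\vec x_m.t_m)\), put \(\tr(t,\eta)=N(\varepsilon,\sigma_\varphi)\).

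Here, for a list \(w=(b_1,\gamma_1,k_1)\cdots(b_r,\gamma_r,k_r)\), the fragment \(N(w,\sigma)\) has a fresh root \(b\). The symbol of \(b\) is \((\varphi,\gamma_1,k_1,\dots,\gamma_r,k_r)\), and its pointers are \(b_1,\dots,b_r\). For each \(\gamma=(i,\sigma_1,\dots,\sigma_l)\in\sigma\), in a fixed order, \(b\) has a \emph{\(\gamma\)-child} \(\tr(t_i,\eta')\), where \(\eta'\) extends \(\eta\) by
\[
\eta'(x_{i,k})=
\begin{cases}
\text{a leaf that returns to }(b,k)&\text{if }\sigma_k=\mathtt{rec},\\
N(w\,(b,\gamma,k),\sigma_k)&\text{otherwise.}
\end{cases}
\]
The recursion is on \(t\) and, for fixed \(t\) and \(\eta\), on \(\sigma\). The length of \(w\) is at most \(m\), so the symbols come from a finite set that does not depend on the term. The construction has the following property.
\begin{itemize}
\item[(\(*\))] Suppose that \(v\) has symbol \((\varphi,\gamma_1,k_1,\dots,\gamma_r,k_r)\) and pointers \(b_1,\dots,b_r\). Then \(b_s\) has symbol \((\varphi,\gamma_1,k_1,\dots,\gamma_{s-1},k_{s-1})\) and pointers \(b_1,\dots,b_{s-1}\), and \(v\) is a descendant of the \(\gamma_s\)-child of \(b_s\).
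\end{itemize}

Now take any arguments \(B_\varphi\) of the sorts \(\sigma_\varphi\). We evaluate the pointer tree \(\tr(t,\emptyset)\). An \emph{environment} \(\rho\) at a node \(v\) assigns to each proper ancestor \(b\) a call \(\rho(b)\), and a tree \(\rho(b,k)\) for each recursive position \(k\) of that call. A leaf that returns to \((b,k)\) has the value \(\rho(b,k)\).

For a node \(v\) as in (\(*\)), let \(B_\rho(v)\) be \(B_\varphi\) if \(r=0\), and the \(k_r\)-th argument of \(\rho(b_r)\) otherwise. Its sort is exactly the set of \(\gamma\) for which \(v\) has a \(\gamma\)-child. The value \(\val v\rho\) is obtained by evaluating \(B_\rho(v)\) from the bottom up. Terminals outside calls, or in recursive arguments, are kept. A call \(c\) of sort \(\gamma\) is replaced by the value of the \(\gamma\)-child of \(v\) in the environment \(\rho+c\). This environment extends \(\rho\) by sending \(v\) to \(c\), and \((v,k)\) to the value already computed for the \(k\)-th argument of \(c\), when that argument is recursive. We only consider environments obtained from the empty one by such extensions.

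\begin{lemma}\label{lem:values}
The value of the root is the normal form of \(t\) with the arguments \(B_\varphi\). Moreover:
\begin{enumerate}
\item If \(c\) is a call of \(B_\rho(v)\) of sort \(\gamma\), and \(v'\) is the \(\gamma\)-child of \(v\), then \(\val{v'}(\rho+c)\preceq\val v\rho\).
\item If \((x,k)\) is live at \(v\), then \(\rho(x,k)\preceq\val v\rho\).
\end{enumerate}
\end{lemma}
\begin{proof}
Induction along the definition of \(\tr\) and \(N\) shows two things. First, \(\tr(t,\eta)\) evaluates to the normal form of \(t\), with each free \(x\) replaced by the value of \(\eta(x)\). Second, let \(G_i\) be the function denoted by \(\lambda\vec x_i.t_i\) under this replacement. At the root \(v\) of \(N(w,\sigma)\), the tree \(B_\rho(v)\), its calls and their recursive arguments all evaluate to the result of substituting \(G_i\) for \(g_i\). Indeed, in either case of the definition, \(\eta'(x_{i,k})\) evaluates to this result for the \(k\)-th argument of the call. Since each \(G_i\) uses all its arguments, (1) follows.

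For (2), we first claim: if a leaf below \(b\) returns to \((a,k)\), where \(a\) is a proper ancestor of \(b\), then \(\rho(a,k)\preceq\rho(b,l)\) whenever \(\rho(b,l)\) is defined. Such a leaf belongs to a copy of \(\eta(x)\), where \(x\) is free in some \(\lambda\vec x_i.t_i\) and \(g_i\) occurs in \(B_\rho(b)\). By (1), \(\rho(a,k)\) embeds in the value of \(\eta(x)\), and hence in every value of \(G_i\). A recursive argument contains every letter of \(B_\rho(b)\), in particular \(g_i\). So some value of \(G_i\) embeds in \(\rho(b,l)\), which proves the claim.

Now take a walk showing that \((x,k)\) is live at \(v\). List the ports through which it returns to a node strictly above all nodes visited so far, and append \((x,k)\). This gives \((x_1,k_1),\dots,(x_s,k_s)=(x,k)\). Some leaf in the subtree at \(v\) returns to \((x_1,k_1)\), and some leaf below \(x_r\) returns to \((x_{r+1},k_{r+1})\). By (1) and the claim,
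\[
\rho(x_s,k_s)\preceq\dots\preceq\rho(x_1,k_1)\preceq\val v\rho.\qedhere
\]
\end{proof}

\begin{lemma}[soundness]\label{lem:sound}
If \(\tr(t,\emptyset)\emb\tr(t',\emptyset)\), then for all arguments of the sorts \(\sigma_\varphi\), the value of the first tree embeds in the value of the second.
\end{lemma}
\begin{proof}
Let \(e\) be the embedding. Consider a node \(v\) of the first tree and an ancestor \(w\) of \(e(v)\) that lies strictly below the image of the parent of \(v\), if there is a parent. Environments \(\rho\) at \(v\) and \(\rho'\) at \(w\) \emph{agree} if:
\begin{enumerate}[label=(\alph*)]
\item \(\rho(x)=\rho'(e(x))\) and \(\rho(x,k)\preceq\rho'(e(x),k)\), for all proper ancestors \(x\) of \(v\) and all recursive positions \(k\);
\item \(\rho(x)=\rho'(y)\) whenever \((x,y)\) is matched and \(y\) is a proper ancestor of \(w\).
\end{enumerate}
In (b), \(x\) is a proper ancestor of \(v\) by (E2). We prove that agreement implies \(\val v\rho\preceq\val w\rho'\), by induction on the size of the subtree at \(w\). The lemma is the case of the two roots.

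Suppose that \(w\ne e(v)\). Then \(w\) is outside the image of \(e\). Let its \(\gamma\)-child be the one leading to \(e(v)\). By Lemma~\ref{lem:values}(1) and induction, it suffices to find a call \(c\) of \(B_{\rho'}(w)\), of sort \(\gamma\), such that \(\rho\) and \(\rho'+c\) agree. If no pair \((x,w)\) is matched, any call of this sort will do.

Otherwise, by (E1), \((x,w)\) is matched for a unique \(x\). Say that \(x\) and \(w\) are the \(s\)-th pointers of \(u\) and \(e(u)\). Let \(u_0\) be the lowest common ancestor of \(u\) and \(v\). The node \(w\) is a common ancestor of \(e(u)\) and \(e(v)\) outside the image, so it lies strictly above \(e(u_0)\). By (E2) it lies below \(e(x)\). Hence \(u\) and \(v\) descend from the same child of \(x\), while \(e(u)\) and \(e(v)\) descend from the same child of \(w\).

Apply (\(*\)) to \(u\) and \(e(u)\), which have the same symbol. It shows that \(\rho(x)\) has sort \(\gamma\), that \(x\) and \(w\) have the same symbol, and that their corresponding pointers are matched. By (b), \(B_{\rho'}(w)=B_\rho(x)\). So we may take \(c=\rho(x)\).

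Suppose now that \(w=e(v)\). If \(v\) returns to \((x,k)\), then (a), (E3) and Lemma~\ref{lem:values}(2) give
\[
\val v\rho=\rho(x,k)\preceq\rho'(e(x),k)\preceq\val w\rho'.
\]
Otherwise \(B_\rho(v)=B_{\rho'}(w)\) by (b), and we compare the two evaluations of this tree from the bottom up. At a call \(c\), the values of the recursive arguments are already known to embed. By (E2), only \(v\) can be matched with \(w\). So \(\rho+c\) and \(\rho'+c\) agree, and the induction hypothesis applies to the corresponding children.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kruskal}]
There are finitely many choices of \(I\) and of the sorts. Each choice turns \(t_0,t_1,\dots\) into pointer trees over a finite alphabet, with a fixed \(K\). By Theorem~\ref{thm:ptr} and Ramsey's theorem, every infinite set of indices has an infinite subset on which \(\emb\) holds for all \(i<j\). Apply this to each choice in turn, and take \(i<j\) in the final set. By Lemmas~\ref{lem:values} and~\ref{lem:sound}, \(t_i\preceq_\kappa t_j\).
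\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

The argument of~\cite{AK17} compares the terms \(D^k[t]\). We compare the arguments that these terms receive, whose types have lower order.

\begin{lemma}\label{lem:period}
Let a linear triple of order 4 generate \((\pi_k)_k\). Then there is \(p>0\) such that \(\pi_k\preceq\pi_{k+p}\) for all large \(k\).
\end{lemma}
\begin{proof}
Let \((C,D,t)\) be the triple, and let \(K_k[x\,\vec u_k]\) be the normal form~\eqref{eq:nf} of \(C[D^k[x]]\). The components of \(\vec u_k\) are closed terms of fixed types of order at most 3. By Theorem~\ref{thm:kruskal} and Ramsey's theorem, there are \(i\) and \(p>0\) with \(\vec u_i\preceq\vec u_{i+p}\) componentwise.

Substituting \(D^p[x]\) for \(x\) shows that \(C[D^{i+p}[x]]\) reduces to \(K_i[D^p[x]\,\vec u_i]\). Call-by-name reduction continues inside the hole of \(K_i\), and \(x\) does not disappear. Thus \(D^p[x]\,\vec u_i\) reduces to \(K'[x\,\vec u_{i+p}]\) for some \(K'\) as in~\eqref{eq:nf}. For every closed \(s\) of the type of \(x\), monotonicity gives
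\[
\tree(s\,\vec u_i)\preceq\tree(s\,\vec u_{i+p})\preceq\tree(D^p[s]\,\vec u_i).
\]
Placing these trees in \(K_i\) gives \(\tree(C[D^i[s]])\preceq\tree(C[D^{i+p}[s]])\). For \(k\ge i\), take \(s=D^{k-i}[t]\).
\end{proof}

To make the inequalities strict, we follow the induction of~\cite{AK17}. We use the following results of that paper, none of which depends on its conjecture. A \emph{\(\br\)-tree} is a tree whose inner nodes all carry the binary symbol \(\br\). A \emph{direction} at a node either selects a child or says ``stop''.

\begin{prop}[{\cite[Sections~3--5]{AK17}}]\label{prop:AK}
\leavevmode
\begin{enumerate}
\item If \(L\) is an infinite order-\(n\) tree language, then some linear triple of order \(n\) generates \((\pi_k)_k\) with \(\pi_k\in L\) for \(k\ge1\) and \(|\pi_k|\to\infty\).
\item If a linear triple of order \(n\) generates \((\pi_k)_k\), then \(|\pi_k|\le\expn n{ck+d}\) for some \(c,d\).
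\item Let a linear triple of order \(n\ge1\) generate \((\pi_k)_k\) with \(|\pi_k|\to\infty\). Then there are linear triples of orders \(n\) and \(n-1\), generating \((\pi'_k)_k\) and \((\pi''_k)_k\), and positive integers \(p,q,p',q'\), such that \(|\pi''_k|\to\infty\) and for all large \(k\):
\begin{itemize}
\item \(\pi'_k\) is \(\pi_{pk+q}\) with a direction added to each label;
\item \(\pi''_k\) is a \(\br\)-tree whose leaves spell the labels met by following the directions from the root of \(\pi'_{p'k+q'}\), up to but excluding the stopping node.
\end{itemize}
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:pump}]
By parts (1) and (2), it suffices to prove the following for \(n\le4\). If a linear triple of order \(n\) generates \((\pi_k)_k\) with \(|\pi_k|\to\infty\), then this sequence is strictly increasing along an arithmetic progression.

We use induction on \(n\). For \(n=0\), \(D\) is a non-empty tree context and the claim is immediate. For \(n\ge1\), apply part (3). By induction, \((\pi''_k)_k\) is strictly increasing along a progression, and so is its number of leaves. Hence the trees \(\pi'_k\) are pairwise distinct along a progression. By Lemma~\ref{lem:period}, they also form a \(\preceq\)-chain along a subprogression. Removing directions preserves embeddings and sizes, so the claim follows for \((\pi_k)_k\).
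\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:word}]
Apart from the empty word, an order-\(n\) word language is the set of leaf words of an order-\((n-1)\) language of \(\br\)-trees~\cite{AK16}. Apply Theorem~\ref{thm:pump} to that language. A strict embedding of \(\br\)-trees preserves the order of leaves and increases their number.
\end{proof}

\section{A Limit at Order 6}\label{sec:six}

We prove Proposition~\ref{prop:six}. The construction uses Uezato's representation of pools by order-2 terms~\cite{Uezato}, in which an element that is not selected when a pool is rebuilt is lost for good.

The terminals are \(\br,\mathtt h,\mathtt p\) (binary), \(\mathtt a,\mathtt d\) (unary), \(\mathtt t\) (6-ary) and \(\mathtt e\) (nullary). A \emph{token of weight \(k\)} is a tree \(\mathtt t\,(\mathtt a^{i_1}\mathtt e)\cdots(\mathtt a^{i_6}\mathtt e)\) with \(i_1+\dots+i_6=k\). Put
\[
\mathit{Pool}=(\T\to\T)\to\T,\qquad \mathit{Cont}=\mathit{Pool}\to\mathit{Pool}\to\T,\qquad \mathit{Net}=\mathit{Cont}\to\mathit{Cont}.
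\]
These types have orders 2, 3 and 4. Let \(A_0\,g=g\,\mathtt e\cdots\mathtt e\), and let \(A_{k+1}\,g\) join by \(\br\) the six terms \(A_k(\lambda\vec x.g\,x_1\cdots(\mathtt a\,x_r)\cdots x_6)\). The pool \(X_k=\lambda g.A_k(\lambda\vec x.g(\mathtt t\,\vec x))\) offers exactly the tokens of weight \(k\). Write \(O=\lambda g.\mathtt e\) for the empty pool, and define
\begin{align*}
\pick&=\lambda c\,X\,Y.\,X\bigl(\lambda x.c\,X\,(\lambda g.\br\,(g\,x)\,(Y g))\bigr),&
\cut&=\lambda c\,X\,Y.\,c\,Y\,O,\\
U\oplus V&=\lambda c\,X\,Y.\,\br\,(U c\,X\,Y)\,(V c\,X\,Y),&
U\cdot V&=\lambda c.U(V c),\\
\run_X(U)&=U\,(\lambda X'\,Y.\,\mathtt d\,(Y(\lambda x.x)))\,X\,O.
\end{align*}

A network \(U\) built from \(\pick,\cut,\cdot,\oplus\) denotes a finite set of words over \(\{\pick,\cut\}\). The cuts divide a word into blocks of picks. The \emph{width} of \(U\) is the maximum, over its words, of the length of the shortest block. The tree \(\run_{X_k}(U)\) has a \(\mathtt d\)-subtree for each execution, and this subtree lists the tokens that were picked in every block. Therefore a non-empty set of tokens of weight \(k\) occurs within one \(\mathtt d\)-subtree if and only if its size is at most the width of \(U\).

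Let \(P_N=\pick^N\). Let \(Q_N\) stand for a network denoting all words with \(N\) picks and one cut. Then
\begin{equation}\label{eq:width}
W_{N,L}=P_N\cdot(Q_N)^L\cdot P_N\quad\text{has width}\quad N+\lfloor N/(L+1)\rfloor.
\end{equation}
Indeed, its words have \((L+2)N\) picks in \(L+1\) blocks. The bound is attained by cutting the \(i\)-th copy of \(Q_N\) after \(i\lfloor N/(L+1)\rfloor\) picks.

Let \(S_k\) join by \(\br\) the trees
\[
\mathtt h\,\bigl(\run_{X_k}(W_{k,m})\bigr)\,\bigl(\run_{X_k}(W_{2^m,k-m})\bigr)\qquad(0\le m\le k).
\]
Let \(B_k\) be the complete binary tree of height \(\expn5k\), and put \(\theta_k=\mathtt p\,S_k\,B_k\).

\begin{lemma}\label{lem:gram}
The language \(\{\theta_k\mid k\ge0\}\) is generated by an order-6 grammar.
\end{lemma}
\begin{proof}
Take \(Q_0=\cut\) and \(Q_{k+1}=(Q_k\cdot\pick)\oplus(P_{k+1}\cdot\cut)\). Let \(I_j=\lambda U.U^j\), of type \(\mathit{Net}\to\mathit{Net}\). With a pool parameter \(X\) and five network parameters, define
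\begin{align*}
H_j&=\mathtt h\,(\run_X(P\cdot R\cdot P))\,(\run_X(P'\cdot(I_j\,Q')\cdot P')),\\
F_0\,X\,P\,Q\,R\,P'Q'&=H_0,\\
F_{j+1}\,X\,P\,Q\,R\,P'Q'&=\br\,H_{j+1}\,\bigl(F_j\,X\,P\,Q\,(R\cdot Q)\,(P'\cdot P')\,(Q'\cdot P'\oplus P'\cdot Q')\bigr).
\end{align*}
Then \(S_k\) is the tree of \(F_k\,X_k\,P_k\,Q_k\,P_0\,P_1\,Q_1\).

Let \(\tau_0=\T\) and \(\tau_{l+1}=\tau_l\to\tau_l\). Let \(Z_0\) be the Church numeral 2 of type \(\tau_5\), and let \(Z_{k+1}=\lambda f.Z_k(Z_kf)\). Thus \(Z_k\) is the numeral \(\expn2k\). Applying it to the numerals 2 of types \(\tau_4,\tau_3,\tau_2\), and then to \(\lambda x.\br\,x\,x\) and \(\mathtt e\), gives \(B_k\).

The components of \((A_k,P_k,Q_k,I_k,F_k,Z_k)\) have types of order at most 5. Fixed terms compute both the next tuple and \(\theta_k\) from this tuple. Take a non-terminal that either updates the tuple or outputs \(\theta_k\). After \(\lambda\)-lifting, this gives an order-6 grammar.
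\end{proof}

\begin{lemma}\label{lem:gap}
If \(k\) is large and \(k<l\le k+\sqrt k\), then \(S_k\not\preceq S_l\).
\end{lemma}
\begin{proof}
Consider the tokens of weight \(k\) whose first five exponents are multiples of \(\lfloor\sqrt k\rfloor+1\). There are \(\Omega(k^{5/2})\) of them. No two embed in the same token of weight \(l\), since their exponents would then differ by at most \(l-k\).

Put \(m=\lceil2\log_2(2k+1)\rceil\), so that \((k+1)(l+1)\le2^m=O(k^2)\). If \(S_k\preceq S_l\), then the \(m\)-th \(\mathtt h\)-subtree of \(S_k\) embeds componentwise in the \(m'\)-th of \(S_l\), for some \(m'\). Both networks in the former have width \(O(k^2)\), so we can fill a \(\mathtt d\)-subtree of each with the chosen tokens. Neither width can decrease under the embedding. By~\eqref{eq:width},
\[
k+\Bigl\lfloor\frac k{m+1}\Bigr\rfloor\le l+\Bigl\lfloor\frac l{m'+1}\Bigr\rfloor,
\qquad
2^m+\Bigl\lfloor\frac{2^m}{k-m+1}\Bigr\rfloor\le2^{m'}+\Bigl\lfloor\frac{2^{m'}}{l-m'+1}\Bigr\rfloor.
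\]
If \(m'>m\), the first inequality fails, because \(k/((m+1)(m+2))>2\sqrt k+1\) for large \(k\). If \(m'<m\), the second fails, because its right side is at most \(2^m\). If \(m'=m\), the second fails again, because its left fraction exceeds its right fraction by at least \(2^m/((k+1)(l+1))\ge1\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:six}]
Use the grammar of Lemma~\ref{lem:gram}, and let \(\theta_{k_0}\prec\theta_{k_1}\prec\cdots\). The symbol \(\mathtt p\) occurs only at the root, so these embeddings are componentwise. The trees \(B_{k_i}\) force \(k_i<k_{i+1}\). By Lemma~\ref{lem:gap}, \(k_{i+1}>k_i+\sqrt{k_i}\) for large \(i\). Thus \(k_i=\Omega(i^2)\), whereas \(|\theta_{k_i}|\ge\expn6{k_i}\).
\end{proof}

\section{Related Work}\label{sec:rel}

The closest works are~\cite{AK17} and~\cite{AK18}. The statement of the pumping lemma, the conjecture, and the induction giving strictness all come from~\cite{AK17}. That paper in turn builds on the type system of Parys~\cite{Parys} and on the transformation of~\cite{AK16}. Its order-2 theorem replaces function arguments by fresh terminals. Our sorts extend that idea to arguments that supply values to binders. Theorem~\ref{thm:kruskal} compares the resulting trees by embedding, where~\cite{AK18} compares their symbol counts.

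Hayashi~\cite{Hayashi} gave a pumping lemma for indexed languages. The lemmas of Kartzow and Parys~\cite{KP} and of Kobayashi~\cite{Kob} cover every order. They concern collapsible pushdown graphs and the trees of deterministic schemes, and do not yield chains under embedding.

The proof of Theorem~\ref{thm:ptr} follows the pattern of Nash-Williams' proof~\cite{NW} of Kruskal's theorem~\cite{Kruskal}. Condition (E3) resembles a gap condition, and the need to treat exits before minimising further has a counterpart in the gap theorems of Friedman and K\v r\'\i\v z~\cite{Simpson,Kriz}. We do not use those theorems. Uezato~\cite{Uezato} introduced the pools used in Section~\ref{sec:six} to obtain unsafe languages that are not context-sensitive.

\section{Conclusion}\label{sec:conc}

Homeomorphic embedding is a well quasi-order on \(\lambda\)-definable tree functions of order 3. As a result, the pumping lemma holds unconditionally for tree languages up to order 4 and word languages up to order 5. It fails for trees at order 6. We have not settled tree languages of order 5. The proofs in Section~\ref{sec:main} would cover them if Theorem~\ref{thm:kruskal} held at order 4.

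\end{document}
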